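\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\set}[2]{\{\, #1 \mid #2 \,\}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\act}[2]{{}^{#1}{#2}}
\DeclareMathOperator{\letters}{alph}
\DeclareMathOperator{\dom}{dom}

\title{Finite F-inverse covers by counting modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof that finite inverse monoids have finite
F-inverse covers. The group behind the cover is explicit: it records, modulo~$2$,
how often each repetition-free word occurs as a subword of a walk in a Cayley
graph. One parity argument replaces the inductive construction of Otto and of
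Auinger, Bitterlich and Otto.
\end{abstract}
\maketitle

\section{Introduction}
Covering theorems present an arbitrary inverse monoid as an image of one that is
close to a group. The model for such results is due to McAlister
\cite{McAlister,Lawson}.
\begin{theorem}\label{thm:mcalister}
Each inverse monoid $M$ has an idempotent-separating cover by an E-unitary
inverse monoid, which can be taken finite if $M$ is finite.
\end{theorem}
If finiteness is not an issue, a product with a free group gives a cover in a
smaller class \cite{Lawson}.
\begin{theorem}\label{thm:lawson}
Each inverse monoid has an idempotent-separating cover by an F-inverse monoid.
\end{theorem}
Our subject is the common strengthening of these two theorems.
\begin{theorem}\label{thm:main}
Let $M$ be a finite inverse monoid. Then there are a finite F-inverse monoid $N$
and an idempotent-separating cover $\theta\colon N\to M$.
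\end{theorem}

The question goes back to Henckell and Rhodes \cite{HenckellRhodes}. Auinger and
Szendrei \cite{AuingerSzendrei} translated it into a problem on finite graphs and
group varieties, and Szak\'acs \cite{Szakacs} showed that abelian varieties do
not suffice for that problem. Bitterlich \cite{Bitterlich} derived
\Cref{thm:main} from a theorem of Otto on finite symmetric $2$-acyclic groupoids.
The original construction of these groupoids had a flaw, which is repaired in
\cite{Otto}. A self-contained proof of \Cref{thm:main} along the same lines, the
simplest that we know of in the literature, was given by Auinger, Bitterlich and
Otto \cite{ABO}. It obtains the required group by an inductive unfolding of
labelled graphs, whose analysis occupies Sections~3--5 of that paper.

Here the group is written down in one step, and no unfolding is needed. The proof
of \Cref{thm:main} has two parts. In \Cref{sec:covers} we build the cover from a
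group with a \emph{connected content}. This reduction adapts the approach of
\cite{AuingerSzendrei,Bitterlich,ABO}. In \Cref{sec:content} we exhibit such a
group. It is the reduction modulo~$2$ of the Magnus expansion \cite{Magnus} with
repeated letters suppressed, as used by Milnor \cite{Milnor} for link homotopy;
counting subwords modulo a prime is also classical in automata theory
\cite{Eilenberg}. What is new, as far as we know, is the observation that this
group detects connectivity in graphs (\Cref{lem:parity}).

The covers in \cite{Bitterlich,ABO} have a feature that \Cref{thm:main} does not
ask for: they are generated by lifts of prescribed generators of $M$. In
\Cref{sec:generators} we recover this too, by a second short argument. That
section is not needed for \Cref{thm:main}.

We use nothing beyond the basic facts on inverse monoids recalled in the next
section, all of which can be found in \cite{Lawson}.

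\section{Inverse monoids}\label{sec:monoids}
\subsection*{Basic definitions}
A monoid $M$ is \emph{inverse} if for each $x\in M$ exactly one $x^{-1}\in M$
satisfies $xx^{-1}x=x$ and $x^{-1}xx^{-1}=x^{-1}$. By the Wagner--Preston Theorem,
a finite inverse monoid embeds in the monoid $I(X)$ of all partial bijections of
some finite set $X$. We let these act on the right.

The \emph{natural partial order} is given by $x\le y$ if $x=xx^{-1}y$. It is
inherited by inverse submonoids and is computed componentwise in direct products.
In $I(X)$ it is restriction of maps, and in a group it is equality. Two elements
are related by the \emph{minimum group congruence} $\sigma$ if they have a common
lower bound.

\subsection*{F-inverse monoids and covers}
An inverse monoid is \emph{E-unitary} if its idempotents form a $\sigma$-class,
and \emph{F-inverse} if every $\sigma$-class has a greatest element. A
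\emph{cover} is a surjective homomorphism. It is \emph{idempotent-separating} if
distinct idempotents have distinct images. We recognise F-inverse covers by the
following standard criterion.

\begin{lemma}\label{lem:criterion}
Let $H$ be a group and $N$ an inverse submonoid of $M\times H$ that projects onto
$M$. Suppose that for each $h\in H$ the set
$N_h=N\cap(M\times\{h\})$ has a greatest element. Then $N$ is F-inverse and the
projection $N\to M$ is an idempotent-separating cover.
\end{lemma}
\begin{proof}
Every idempotent of $N$ has second component $1$, so the projection separates
idempotents. Elements with a common lower bound lie in the same set $N_h$.
Conversely, all elements of $N_h$ are $\sigma$-related to its greatest element.
So the sets $N_h$ are the $\sigma$-classes.
\end{proof}

\section{Constructing covers using connected contents}\label{sec:covers}
\subsection*{Words and walks}
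For a word $u$ we write $\letters(u)$ for the set of its letters. A \emph{graph}
$(V,E)$ is finite and undirected, and may have loops and multiple edges. A word
$u=e_1\dots e_n\in E^*$ is a \emph{walk from $s$ to $t$} if there are vertices
$s=s_0,s_1,\dots,s_n=t$ such that $e_i$ joins $s_{i-1}$ and $s_i$ for all $i$.
Directions of traversal are not recorded in $u$.

\subsection*{Inverse monoids with generators}
Let $P$ be a finite set with an involution $p\mapsto p^{-1}$, and put
$(p_1\dots p_n)^{-1}=p_n^{-1}\dots p_1^{-1}$. An inverse monoid $M$ is
\emph{$P$-generated} if it comes with a surjective monoid homomorphism
$P^*\to M$, $a\mapsto a^M$, such that $(a^{-1})^M=(a^M)^{-1}$. Every finite
inverse monoid is $P$-generated, for instance with $P=M$.

Fix a finite $P$-generated inverse monoid $M\subseteq I(X)$, with $X$ finite.
Extend each $p^M$ to a permutation $p^F$ of $X$ in such a way that
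$(p^{-1})^F=(p^F)^{-1}$. (If $p=p^{-1}$, extend by the identity.) These
permutations generate a finite $P$-generated group $F$.

The \emph{Cayley graph} $\Gamma=(F,E)$ has an edge $[f,p]$ joining $f$ and $fp^F$
for all $f\in F$ and $p\in P$, where $[f,p]$ and $[fp^F,p^{-1}]$ denote the same
edge. The group $F$ acts on $E$, and hence on $E^*$, by
$\act{f}{[f',p]}=[ff',p]$. The \emph{lift} of a word $a=p_1\dots p_n\in P^*$ is
\[
\overline{a}=[1,p_1]\,[p_1^F,p_2]\dots[(p_1\dots p_{n-1})^F,p_n].
\]
It is a walk from $1$ to $a^F$, and every walk from $1$ to $f$ is the lift of a
word $a$ with $a^F=f$. For $a,b\in P^*$ and $f=a^F$ we have
\begin{equation}\label{eq:lifts}
\overline{ab}=\overline{a}\;\act{f}{\overline{b}}
\qquad\text{and}\qquad
\letters(\overline{a^{-1}})=\act{f^{-1}}{\letters(\overline{a})}.
\end{equation}

The next lemma is essentially due to Margolis and Meakin \cite{MargolisMeakin};
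versions of it appear in \cite{Bitterlich,ABO}. With partial bijections its proof
is immediate.

\begin{lemma}\label{lem:order}
If $a^F=b^F$ and $\letters(\overline{b})\subseteq\letters(\overline{a})$, then
$a^M\le b^M$.
\end{lemma}
\begin{proof}
Say that $x\in X$ \emph{passes} the edge $[f,p]$ if $xf\in\dom(p^M)$. This is
equivalent to $xfp^F\in\dom((p^{-1})^M)$, so it depends only on $x$ and the edge.
Now $a^M$ is the restriction of $a^F$ to the points that pass all edges of
$\overline{a}$, and likewise for $b$. Hence $a^M$ is a restriction of $b^M$.
\end{proof}

\subsection*{Connected contents}
Let $E$ be a finite set. An \emph{$E$-group} is a group $G$ with a surjective
monoid homomorphism $E^*\to G$, $u\mapsto u^G$, such that $(ee)^G=1$ for all
$e\in E$. It is \emph{symmetric} if for every permutation $\varphi$ of $E$ the
rule $\act{\varphi}{(u^G)}=(\act{\varphi}{u})^G$ defines an automorphism of $G$.

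\begin{definition}\label{def:content}
A \emph{connected content} on a symmetric $E$-group $G$ assigns to each $g\in G$
a set $C(g)\subseteq E$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item For all $u\in E^*$, all $g,g'\in G$ and all permutations $\varphi$ of $E$,
\[
C(u^G)\subseteq\letters(u),\qquad C(gg')\subseteq C(g)\cup C(g'),\qquad
C(\act{\varphi}{g})=\act{\varphi}{C(g)}.
\]
\item If $u$ is a walk from $s$ to $t$ in a graph with edge set $E$, then there
is a walk $v$ from $s$ to $t$ in that graph with $\letters(v)=C(u^G)$.
\end{enumerate}
\end{definition}
This is close to the dual premorphisms of \cite{AuingerSzendrei}. Unlike in
\cite{ABO}, we do not demand $v^G=u^G$ in (ii).

\begin{lemma}\label{lem:existence}
For every finite set $E$ there is a finite symmetric $E$-group with a connected
content.
\end{lemma}
We prove \Cref{lem:existence} in \Cref{sec:content}.

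\subsection*{The product construction}
Let $E$ be the edge set of $\Gamma$, and let $G$ be a finite symmetric $E$-group.
Then $F$ acts on $G$, and we can form $G\rtimes F$ with the product
$(g,f)(g',f')=(g\,\act{f}{g'},ff')$. Put
\begin{equation}\label{eq:H}
a^H=(\overline{a}^{\,G},a^F),\qquad H=\set{a^H}{a\in P^*}\subseteq G\rtimes F.
\end{equation}
By \eqref{eq:lifts} the map $a\mapsto a^H$ is a monoid homomorphism. The lift of
$pp^{-1}$ has the form $ee$, so $(pp^{-1})^H=1$. Thus $H$ is a finite
$P$-generated group.

\begin{proof}[Proof of \Cref{thm:main}]
Regard $M$ as $P$-generated. Choose $G$ with a connected content $C$ by
\Cref{lem:existence}, and define $H$ by \eqref{eq:H}. Say that $a\in P^*$
\emph{carries} $h=(g,f)\in H$ if $a^F=f$ and
$C(g)\subseteq\letters(\overline{a})$. We apply \Cref{lem:criterion} to the
finite set
\[
N=\set{(a^M,h)\in M\times H}{a\in P^*\text{ carries }h}.
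\]

Every word $a$ carries $a^H$. So $N$ contains $(1,1)$ and projects onto $M$.
Suppose that $a$ carries $h=(g,f)$ and $a'$ carries $h'=(g',f')$. As $g^{-1}$ is
a positive power of $g$, we have $C(g^{-1})\subseteq C(g)$. So
\Cref{def:content}\,(i) and \eqref{eq:lifts} give
\begin{align*}
C(g\,\act{f}{g'})&\subseteq\letters(\overline{a})\cup\act{f}{\letters(\overline{a'})}
=\letters(\overline{aa'}),\\
C(\act{f^{-1}}{(g^{-1})})&\subseteq\act{f^{-1}}{\letters(\overline{a})}
=\letters(\overline{a^{-1}}).
\end{align*}
Hence $aa'$ carries $hh'$, and $a^{-1}$ carries
$h^{-1}=(\act{f^{-1}}{(g^{-1})},f^{-1})$. Thus $N$ is an inverse submonoid of
$M\times H$.

Finally let $h=(g,f)\in H$. Then $g=u^G$ for a walk $u$ from $1$ to $f$. By
\Cref{def:content}\,(ii) there is a word $b$ with $b^F=f$ and
$\letters(\overline{b})=C(g)$. This word carries $h$. By \Cref{lem:order},
$a^M\le b^M$ for every word $a$ that carries $h$. So $(b^M,h)$ is the greatest
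element of $N_h$.
\end{proof}

\section{Constructing a connected content}\label{sec:content}
We now prove \Cref{lem:existence}.

\subsection*{The main construction}
Call a word \emph{simple} if no letter occurs in it twice. The construction has
three steps.
\begin{enumerate}[label=Step \arabic*:,leftmargin=*]
\item Let $R$ be the $\Ftwo$-algebra whose basis consists of the simple words
over $E$, including the empty word $1$. The product of two simple words is their
concatenation if this is simple, and $0$ otherwise. Note that $R$ is finite.
\item For $e\in E$ put $e^G=1+e$. Since $(1+e)^2=1$, these elements generate a
finite $E$-group $G$ of units of $R$.
\item For $g\in G$ let $C(g)$ be the set of all letters of the simple words that
have coefficient $1$ in $g$.
\end{enumerate}
Permutations of $E$ act on $R$ by algebra automorphisms, so $G$ is symmetric.
Multiplication in $R$ creates no new letters. Hence \Cref{def:content}\,(i)
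holds.

An \emph{occurrence} of a word $w=d_1\dots d_k$ in $u=e_1\dots e_n$ is a sequence
$i_1<\dots<i_k$ with $e_{i_j}=d_j$ for all $j$. Let $\binom{u}{w}$ be the number
of occurrences; it equals $1$ if $w$ is empty. Multiplying out gives
\[
u^G=(1+e_1)\dots(1+e_n)=\sum_{w\text{ simple}}\binom{u}{w}\,w.
\]
So \emph{an element of $E$ lies in $C(u^G)$ if, and only if, it is a letter of a
simple word that occurs in $u$ an odd number of times}.

For example, let the walk $u=ded$ go along an edge $d$, around a loop $e$, and
back. Then $u^G=1+e+de+ed$. Counting single letters would find only $e$, but the
word $de$ also finds the edge $d$ that connects $e$ to the starting point.

\subsection*{The parity argument}
The following lemma is \Cref{def:content}\,(ii) for this group. It completes the
proofs of \Cref{lem:existence} and \Cref{thm:main}.

\begin{lemma}\label{lem:parity}
Let $u$ be a walk from $s$ to $t$ in a graph with edge set $E$. Then there is a
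walk $v$ from $s$ to $t$ with $\letters(v)=C(u^G)$.
\end{lemma}
\begin{proof}
Put $\alpha=C(u^G)$. Let $S$ be the set of vertices that can be reached from $s$
along edges in $\alpha$, and let $D$ be the set of edges with one end in $S$ and
one end outside $S$. Then $D\cap\alpha=\emptyset$. So each edge in $\alpha$ is
either \emph{inner}, with both ends in $S$, or \emph{outer}, with no end in $S$.
It suffices to show that $t\in S$ and that all edges in $\alpha$ are inner. For
then $(S,\alpha)$ is a connected graph containing $s$ and $t$, and some walk from
$s$ to $t$ in it uses every edge.

Suppose that this fails. We choose words $x,y\in\alpha^*$ such that $xy$ is
simple and $\binom{u}{xy}$ is odd.
\begin{itemize}
\item If $t\notin S$, let $x$ and $y$ be empty.
\item Otherwise some edge in $\alpha$ is outer. Take a simple word that contains
this edge and occurs in $u$ an odd number of times. Split it as $xy$ just before
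its first outer edge.
\end{itemize}
The \emph{gap} of an occurrence of $xy$ is the part of $u$ strictly between the
last letter of $x$ and the first letter of $y$. If $x$ is empty, the gap starts
at the beginning of $u$; if $y$ is empty, it extends to the end of $u$. In both
cases above, every gap is a walk from a vertex in $S$ to a vertex outside $S$.
So every gap has an odd number of positions with a letter from $D$.

To choose an occurrence of $xy$ and such a position in its gap is the same as to
choose an occurrence of a word $xdy$ with $d\in D$. Therefore
\[
\sum_{d\in D}\binom{u}{xdy}\equiv\binom{u}{xy}\equiv 1\pmod 2 .
\]
So $\binom{u}{xdy}$ is odd for some $d\in D$. The word $xdy$ is simple, because
$xy\in\alpha^*$ is simple and $d\notin\alpha$. But then $d\in C(u^G)=\alpha$, a
contradiction.
\end{proof}

\section{Covers that preserve the generators}\label{sec:generators}
The monoid $N$ above need not be generated by the pairs $(p^M,p^H)$. For
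completeness we also prove the form of the theorem given in
\cite{Bitterlich,ABO}, in which it is. In the terminology of \cite{Bitterlich},
this form provides a finite group that is strongly compatible with $M$.

\begin{theorem}\label{thm:generated}
For every finite $P$-generated inverse monoid $M$ there is a finite $P$-generated
group $H$ such that $\set{(a^M,a^H)}{a\in P^*}$ is an F-inverse monoid, and its
projection to $M$ is an idempotent-separating cover.
\end{theorem}

We only have to exchange $G$ for a group with the following property.

\begin{lemma}\label{lem:minimal}
For every finite set $E$ there is a finite symmetric $E$-group $K$ such that the
following holds in every graph with edge set $E$. For each walk $u$ from $s$ to
$t$ there is a walk $v$ from $s$ to $t$ with $v^K=u^K$ and
$\letters(v)\subseteq\letters(w)$ for all $w\in E^*$ with $w^K=u^K$.
\end{lemma}

\begin{proof}[Proof of \Cref{thm:generated}]
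Define $H$ by \eqref{eq:H} with $K$ in place of $G$. Let $h=c^H$. Applied to the
walk $\overline{c}$, \Cref{lem:minimal} yields a word $b$ such that $b^H=h$ and
$\letters(\overline{b})\subseteq\letters(\overline{a})$ whenever $a^H=h$. By
\Cref{lem:order}, $a^M\le b^M$ for all such $a$. Now apply \Cref{lem:criterion}.
\end{proof}

\subsection*{The group}
The counting is now done by Fox derivatives \cite{Fox} modulo~$2$. Their use for
finding walks that avoid given edges is familiar, see for instance
\cite{AuingerSteinberg}. From \cite{Otto,ABO} we take the idea of a recursion
over subsets of $E$ that leaves the groups for smaller subsets intact.

For each $\alpha\subseteq E$ we define a finite $E$-group $K_\alpha$. We write
$[u]_\alpha$ for the value of $u\in E^*$ in $K_\alpha$, and $\alpha-e$ for
$\alpha\setminus\{e\}$. The group $K_\emptyset$ is trivial. For $e\in\alpha$ and
$u=e_1\dots e_n$ put
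\[
\partial^\alpha_e(u)=\sum_{i\colon e_i=e}[e_1\dots e_{i-1}]_{\alpha-e}
\in\Ftwo[K_{\alpha-e}].
\]
Then $\partial^\alpha_e(uw)=\partial^\alpha_e(u)+[u]_{\alpha-e}\,\partial^\alpha_e(w)$.
So
\[
[u]_\alpha=\bigl(\partial^\alpha_e(u),[u]_{\alpha-e}\bigr)_{e\in\alpha}
\in\prod_{e\in\alpha}\Ftwo[K_{\alpha-e}]\rtimes K_{\alpha-e}
\]
defines a monoid homomorphism into a finite group, where each factor has the
product $(r,k)(r',k')=(r+kr',kk')$. Let $K_\alpha$ be its image. By induction on
$|\alpha|$ we have $[e]_\alpha=1$ for $e\notin\alpha$ and $[ee]_\alpha=1$ for all
$e\in E$. Also by induction, every permutation $\varphi$ of $E$ induces an
isomorphism $[u]_\alpha\mapsto[\act{\varphi}{u}]_{\varphi(\alpha)}$. Thus $K=K_E$
is a finite symmetric $E$-group.

\begin{lemma}\label{lem:subsets}
Let $\beta\subseteq\alpha\subseteq E$.
\begin{enumerate}[label=(\roman*)]
\item For $u,w\in E^*$, if $[u]_\alpha=[w]_\alpha$ then $[u]_\beta=[w]_\beta$.
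\item For $u,w\in\beta^*$, if $[u]_\beta=[w]_\beta$ then $[u]_\alpha=[w]_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds because $[u]_\alpha$ contains $[u]_{\alpha-e}$ as an entry. We
prove (ii) by induction on $|\alpha|$, the case $\alpha=\emptyset$ being trivial.
Let $e\in\alpha$. By the induction hypothesis there is a map
$\iota\colon K_{\beta-e}\to K_{\alpha-e}$ with
$\iota([z]_{\beta-e})=[z]_{\alpha-e}$ for all $z\in(\beta-e)^*$. As $e$ has value
$1$ in both groups, this equation holds for all $z\in\beta^*$. Moreover, for
$z\in\beta^*$, the element $\partial^\alpha_e(z)$ is $0$ if $e\notin\beta$, and
is the image of $\partial^\beta_e(z)$ under the linear extension of $\iota$ if
$e\in\beta$. So $[z]_\beta$ determines both entries of the $e$-component of
$[z]_\alpha$.
\end{proof}

\begin{proof}[Proof of \Cref{lem:minimal}]
Among the walks from $s$ to $t$ with value $u^K$, choose $v$ so that
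$\alpha=\letters(v)$ is minimal. Suppose that $w^K=u^K$ and that some
$e\in\alpha$ is not a letter of $w$. Deleting from $w$ all letters outside
$\alpha$ gives a word $w'\in(\alpha-e)^*$, and
$[w']_\alpha=[w]_\alpha=[v]_\alpha$ by \Cref{lem:subsets}\,(i). Hence
\[
\partial^\alpha_e(v)=\partial^\alpha_e(w')=0,\qquad
[v]_{\alpha-e}=[w']_{\alpha-e},\qquad v^K=(w')^K,
\]
the last by \Cref{lem:subsets}\,(ii).

Let $S$ be the set of pairs $([z]_{\alpha-e},r)$, where $z\in(\alpha-e)^*$ is a
walk from $s$ to the vertex $r$. Let $v=e_1\dots e_n$ have the vertices
$s_0,\dots,s_n$, and put $k_i=[e_1\dots e_i]_{\alpha-e}$. Say that step $i$
\emph{crosses} if exactly one of $(k_{i-1},s_{i-1})$ and $(k_i,s_i)$ lies in $S$.
A step with $e_i\ne e$ does not cross, since $e_i$ can be appended to $z$ at
either of its ends and $[e_ie_i]_{\alpha-e}=1$. If $e_i=e$, then $k_i=k_{i-1}$
and $s_{i-1},s_i$ are the ends of $e$. So whether such a step crosses depends
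only on $k_{i-1}$. As $\partial^\alpha_e(v)=0$, each value of $k_{i-1}$ is taken
by an even number of these steps. Thus an even number of steps cross, and
$(k_0,s_0)\in S$ implies $(k_n,s_n)\in S$.

This gives a walk $v'\in(\alpha-e)^*$ from $s$ to $t$ with
$[v']_{\alpha-e}=[v]_{\alpha-e}=[w']_{\alpha-e}$. By \Cref{lem:subsets}\,(ii),
$(v')^K=(w')^K=u^K$. This contradicts the minimality of $\alpha$.
\end{proof}

\end{document}
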